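# Percolation thresholds of the secrecy graph: equalities, strict inequalities and sharpness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinto and Win showed that the critical densities of the planar Poisson secrecy graph satisfy weak ≤ in, out ≤ strong. We determine the order of these thresholds in every dimension d ≥ 2. The in- and out-thresholds coincide, and they equal the threshold for an infinite strongly connected component. If the secrecy rate is zero or the gain is unbounded, the remaining two inequalities are strict. All four transitions are sharp. For bounded gain and positive secrecy rate, we show that sufficiently dense eavesdroppers prevent percolation at every density of legitimate nodes, which corrects the original theorem.

## 1. Introduction

### Model

Let $X$ (nodes) and $Y$ (eavesdroppers) be independent Poisson processes on $\mathbb R^d$, $d\ge2$, with intensities $\lambda$ and $\mu$. Put
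$$D(x)=\operatorname{dist}(x,Y),\qquad r(x)=f(D(x)).$$
The secrecy graph has an arc $x\to y$ when $|x-y|<r(x)$. We assume:

**(F)** $f$ is continuous, $0\le f(t)\le t$, and for some $t_0\in[0,\infty)$ it vanishes on $[0,t_0]$ and is strictly increasing on $[t_0,\infty)$.

This includes the $i\mathcal S$-graph of [PW], for every gain function $g$ and every secrecy rate $0\le\varrho<\varrho_{\max}$ allowed there. Indeed, by [PW, (7)],
$$f(t)=\sup\{u>0:\ g(u)>2^\varrho g(t)+(2^\varrho-1)\sigma^2/P\},\qquad \sup\emptyset=0 .$$
In that model, $t_0=0$ exactly when $\varrho=0$ or $g(0)=\infty$. The case $\varrho=0$, where $f(t)=t$, is Haenggi's secrecy graph [H].

For $\diamond=$ out, in, weak, strong, let $G^\diamond$ have an arc $x\to y$ when $|x-y|$ is less than, respectively,
$$r(x),\qquad r(y),\qquad \max(r(x),r(y)),\qquad \min(r(x),r(y)).$$
Add a node at $0$. Let $\mathcal K^\diamond$ be the set of nodes reachable from $0$ in $G^\diamond$. Let $\mathcal K^{\rm scc}=\mathcal K^{\rm out}\cap\mathcal K^{\rm in}$ be the strongly connected component of $0$. In all five cases put
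$$p^\diamond_\infty(\lambda)=\mathbb P(|\mathcal K^\diamond|=\infty),\qquad \lambda_c^\diamond=\inf\{\lambda:p_\infty^\diamond(\lambda)>0\}.$$

### Previous results

Theorem 3.1 of [PW] states, for $d=2$ and every $\mu$, that
$$0<\lambda_c^{\rm weak}\le\lambda_c^{\rm out},\lambda_c^{\rm in}\le\lambda_c^{\rm strong}<\infty .$$
For $f(t)=t$, Sarkar and Haenggi [SH] studied all five thresholds. They gave explicit bounds in the plane, and proved that $\lambda_c^{\rm out}\ge\mu$ and that $\lambda_c^{\rm out}/\mu\to1$ as $d\to\infty$. Vaze [V] also gave bounds. To my knowledge, neither sharpness nor any equality or strict inequality between two of the five thresholds has been proved.

For independent bidirected percolation on amenable transitive graphs, Liu, Rolla and Shi [LRS] recently proved the analogue of $\lambda_c^{\rm scc}=\lambda_c^{\rm out}$. Their proof uses the fact that in-, out- and undirected clusters have the same law. That fails here, where even the in- and out-degrees have different laws.

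### New result

**Theorem.** *Let $d\ge2$ and $\mu>0$, and let $f$ satisfy (F).*

**(a) Equality.** $\lambda_c^{\rm in}=\lambda_c^{\rm out}=\lambda_c^{\rm scc}$.

**(b) Strict inequalities.** *If $t_0=0$, then*
$$0<\lambda_c^{\rm weak}<\lambda_c^{\rm in}=\lambda_c^{\rm out}=\lambda_c^{\rm scc}<\lambda_c^{\rm strong}<\infty .$$

**(c) Sharpness.** *Let $\diamond\in\{\rm out,in,weak,strong\}$. For each $\lambda<\lambda_c^\diamond$ there are $c,C>0$ with*
$$\mathbb P(\mathcal K^\diamond\not\subset B(0,n))\le Ce^{-cn}\quad\text{for all }n.$$
*If $\lambda_c^\diamond<\infty$, there is $c>0$ with $p_\infty^\diamond(\lambda)\ge c(\lambda-\lambda_c^\diamond)$ on $[\lambda_c^\diamond,\lambda_c^\diamond+1]$.*

**(d) Finiteness.** *All five thresholds are positive. There are $c_d,C_d>0$, depending only on $d$, such that all are finite if $\mu t_0^d\le c_d$ and all are infinite if $\mu t_0^d\ge C_d$.*

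By (a), the two results of [SH] on $\lambda_c^{\rm out}$ quoted above also hold for $\lambda_c^{\rm in}$ and $\lambda_c^{\rm scc}$.

By (d), the finiteness claim in [PW, Theorem 3.1] is false when $g(0)<\infty$, $\varrho>0$ and $\mu$ is large. (In the proof of their Lemma 3.2, the radius $r_{\rm free}$ tends to $t_0$, not to $0$, as the mesh shrinks.) So (b) covers exactly those models whose thresholds are finite for every $\mu$. We make no claim about behaviour at the critical point.

### Methods

Section 3 bounds the effect of local changes to the model by the effect of adding nodes, uniformly over finite-range truncations. This follows the differential-inequality idea of Aizenman and Grimmett [AG] and the interpolation strategy of [DGRS, DS]. Section 4 then uses the decision-tree method of [DRT], and Section 5 uses a directed version of the Grimmett–Marstrand exploration [GM]. Section 6 is an enhancement argument in the spirit of [AG, FPR], with a geometric construction specific to this model.

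We use the following facts about Poisson processes [LP]. An event is *increasing* if it is preserved by adding nodes and by deleting eavesdroppers.

- **Harris's inequality:** increasing events are positively correlated.
- **The Poincaré inequality:** for a process $\omega$ with intensity measure $\nu$, $\operatorname{Var}F\le\int\mathbb E(F(\omega+z)-F(\omega))^2\,\nu(dz)$.
- The Mecke formula and Russo's formula.

Balls $B(z,k)$ are open. The *trace* of a path is the union of the segments of its arcs.

## 2. Good balls and proof of (d)

Put $L=200d$. Let $\mathrm{Good}(z,k)$ be the event that $D\le k$ on $\bar B(z,Lk)$. Its complement $\mathrm{Bad}(z,k)$ is increasing and is determined by $Y\cap\bar B(z,(L+1)k)$. Using a $k/2$-net of $\bar B(z,Lk)$ gives
$$\mathbb P(\mathrm{Bad}(z,k))\le Ce^{-c\mu k^d},\tag{1}$$
with constants depending only on $d$.

The function $D$ is 1-Lipschitz. So on $\mathrm{Good}(z,k)$ we have $D(w)\le|w-z|-(L-1)k$ whenever $|w-z|\ge Lk$. Hence, on this event,
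$$B(w,D(w))\cap B(z,(L-1)k)\ne\emptyset\quad\Longrightarrow\quad D(w)\le k.\tag{2}$$

**Proof of (d).** Consider a site process on $\mathbb Z^d$ with a given finite range of dependence. If its marginals are close enough to $1$, it percolates and its complement has no infinite $*$-connected component [LSS].

Tile space by cubes of diameter $k$. Every arc of $G^{\rm weak}$ lies in $B(w,r(w))\subset B(w,D(w))$ for one of its endpoints $w$. By (2), no arc meets the cube with centre $z$ in either of these cases:

1. $\mathrm{Good}(z,k)$ holds and $B(z,3k)$ contains no node.
2. $\mathrm{Good}(z,k)$ holds and $k=t_0$.

The first event has probability close to $1$ if $k$ is large and then $\lambda$ is small. The second has probability close to $1$, for every $\lambda$, if $\mu t_0^d$ is large. In both situations all weak clusters are bounded.

For finiteness, take cubes of side $t>t_0$, and subdivide them into subcubes of diameter less than $f(t)/2$. Call a cube clear if every subcube contains a node and no eavesdropper is within distance $t$ of the cube. This has probability close to $1$ if $\mu t^d$ is small and $\lambda$ is large. The nodes in a connected union of clear cubes are connected in $G^{\rm strong}$. ∎

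## 3. Comparison of influences

Rescale space so that $f(t_1)>2\sqrt d$ for some $t_1$. A *cell* is an integer translate of $Q=[0,1)^d$. A cell is *open* if it contains a node and no eavesdropper is within distance $t_1$ of it. This event is increasing and has positive probability.

Fix $\kappa\ge0$. A *rule* is a function $\psi:[0,\infty)^2\to[0,\infty)$, nondecreasing in each variable, such that for some $M<\infty$,
$$\psi(t_1,t_1)>2\sqrt d,\qquad \psi(a,b)\le\max(a,b,\kappa),\qquad \psi(a,b)=\psi(a\wedge M,b\wedge M).$$
For an integer $M\ge t_1$, replacing $f(t)$ by $f(t\wedge M)$ in the definition of $G^\diamond$ gives a rule $\psi^{\diamond,M}$ with $\kappa=0$. We write $\mathbb P_\lambda^{\diamond,M}$ for this truncated model and $\mathbb P^\diamond_\lambda$ for the original one.

Given rules $\psi_0\le\psi_1$ and $s\in[0,1]$, define the *mixed model* as follows. Each node independently has mark $1$ with probability $s$, and mark $0$ otherwise. A node $x$ with mark $i$ sends an arc to $y$ when $|x-y|<\psi_i(D(x),D(y))$. Write $\omega$ for the whole configuration.

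Nodes in a connected union of open cells can all reach each other. Put $k_0=\max(\kappa,\sqrt d)$. By (2), for $k\ge k_0$:
$$\text{on }\mathrm{Good}(z,k),\text{ every arc meeting }B(z,(L-1)k)\text{ is shorter than }k.\tag{3}$$

Let $\Lambda$ be a cube made of cells, and ignore all nodes outside it. Let $S,T\subset\Lambda$ be unions of cells. Let $A=\{S\to T\}$ be the event that a path leads from a node in $S$ to a node in $T$. Define the finite, nonnegative quantities
$$J=\partial_\lambda\mathbb P(A),\qquad I=-\partial_\mu\mathbb P(A),\qquad K=\partial_s\mathbb P(A).$$
By Russo's formula, $J=\int j(z)\,dz$ and $I=\int i(z)\,dz$. Here $j(z)$ is the probability that adding a randomly marked node at $z$ changes $1_A$, and $i(z)$ is the same for an eavesdropper. Also, $K$ is the expected number of nodes whose mark is pivotal for $A$.

Let $\omega_z^+$ be $\omega$ with a node of mark $1$ added at $z$. Let $\omega_z^-$ be $\omega$ with an eavesdropper added at $z$. Put
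$$\Pi_z=\{\omega_z^-\notin A,\ \omega_z^+\in A\}.$$

In this section, constants depend only on $d,\mu,t_1,\kappa$ and a compact interval in $(0,\infty)$ containing $\lambda$. A constant $C_k$ may also depend on $k$. **None depends on $M,s,\Lambda,S,T$.**

**Proposition 1.** *We have $I\le CJ$ and $K\le CJ$. For $k\ge k_0$,*
$$\int\mathbb P(\Pi_z\cap\mathrm{Bad}(z,k))\,dz\le Ce^{-ck^d}J.\tag{4}$$
*If each event $F_z$ is determined by $\omega\cap B(z,2k)$ and has probability at most $\delta$, then*
$$\int\mathbb P(\Pi_z\cap F_z)\,dz\le(C_k\delta+Ce^{-ck^d})J.\tag{5}$$

The reason is that bridging a gap of width $k$ costs only $e^{-Ck}$, while an eavesdropper-free ball of radius $k$ has probability $e^{-ck^d}$.

Write $S\leadsto B$ if $S\to B$ or $S\cap B\ne\emptyset$, and define $B\leadsto T$ likewise. Put
$$H(z,k)=A^c\cap\{S\leadsto B(z,k)\}\cap\{B(z,k)\leadsto T\}.$$

**Lemma 2.** *For $k\ge1$, $\int\mathbb P(H(z,k))\,dz\le e^{Ck}(I+J)$.*

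*Proof.* For cells $a,b\subset\Lambda$ meeting $B(z,k)$, let $E_{ab}=\{S\leadsto a,\ b\leadsto T\}$. Then $H(z,k)$ is covered by the at most $Ck^{2d}$ events $E_{ab}\cap A^c$.

Join $a$ to $b$ by a chain of at most $Ck$ cells in $\Lambda$. The event $O$ that they are all open is determined by a ball $V=B(z,Ck)$. By Harris, $\mathbb P(O)\ge e^{-Ck}$. Moreover $E_{ab}\cap O\subset A$.

Condition on $\omega$ outside $V$, and let $p$ be the conditional probability of $A$. Harris gives $\mathbb P(E_{ab}\mid\cdot)\le e^{Ck}p$. Therefore
$$\mathbb P(E_{ab}\cap A^c\mid\cdot)\le e^{Ck}\min(p,1-p)\le2e^{Ck}p(1-p).$$
By Poincaré, $\mathbb E[p(1-p)]\le\int_V(\lambda j+\mu i)$. Sum over $a,b$ and integrate over $z$. ∎

*Proof of Proposition 1.*

**Step 1: shielding.** Let $\mathrm{Sh}(z,k)$ be the event that $D\le k$ on $\partial B(z,3k)$. It is determined by $Y\setminus B(z,2k)$. On this event, $D(w)\le|w-z|-2k$ outside $B(z,3k)$, so $D$ there is also determined by $Y\setminus B(z,2k)$.

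Let $U(z,k)$ be the event that $\mathrm{Sh}(z,k)$ holds and that $H(z,4k)$ holds after all nodes in $B(z,3k)$ are deleted. Then $U(z,k)$ is determined by $\omega$ outside $B(z,2k)$, and
$$\Pi_z\cap\mathrm{Good}(z,k)\subset U(z,k),\qquad U(z,k)\cap A^c\subset H(z,4k).\tag{6}$$
The second inclusion is clear. For the first, the graph on the nodes outside $B(z,3k)$ is the same in $\omega$, $\omega_z^+$ and $\omega_z^-$. It therefore contains no path from $S$ to $T$. So a path from $S$ to $T$ in $\omega_z^+$ visits $B(z,3k)$. By (3), its parts before the first visit and after the last visit give the required connections to $B(z,4k)$.

**Step 2: bad balls.** Let $N_z$ be the event that $B(z,1)$ contains no node and $D\le1$ on $\partial B(z,1)$. It is decreasing, is determined by $\bar B(z,2)$, and has probability at least $c$. On $N_z$, an eavesdropper added at $z$ changes no arc.

Put $k'=Lk$, and condition on $\omega$ outside $B(z,2k')$. Two applications of Harris give
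$$\mathbb P(\omega_z^-\notin A,\ \mathrm{Bad}(z,k)\mid\cdot)\le\mathbb P(\mathrm{Bad}(z,k))\,\mathbb P(\omega_z^-\notin A\mid\cdot)\le\frac{\mathbb P(\mathrm{Bad}(z,k))}{\mathbb P(N_z)}\,\mathbb P(A^c\mid\cdot).$$
Multiply by $1_{U(z,k')}$ and take expectations. By (1) and (6),
$$\mathbb P(\Pi_z\cap\mathrm{Bad}(z,k)\cap\mathrm{Good}(z,Lk))\le Ce^{-ck^d}\,\mathbb P(H(z,4Lk)).$$
Apply Lemma 2 and sum over the scales $k,Lk,L^2k,\dots$, one of which is almost surely good. Since $d\ge2$,
$$\int\mathbb P(\Pi_z\cap\mathrm{Bad}(z,k))\,dz\le Ce^{-ck^d}(I+J).\tag{7}$$

**Step 3: eavesdroppers.** By (6),
$$i(z)\le\mathbb P(\Pi_z\cap\mathrm{Bad}(z,k))+\mathbb P(A\cap U(z,k)).$$
Condition on $Y$ and on the marked nodes outside $B(z,3k)$. On $U(z,k)$, the event $A$ fails if $B(z,3k)$ has no node. Hence $\mathbb P(A\mid\cdot)\le C_k\operatorname{Var}(1_A\mid\cdot)$ on $U(z,k)$. Poincaré gives $\mathbb P(A\cap U(z,k))\le C_k\int_{B(z,3k)}j$.

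For a large fixed $k$, (7) now yields $I\le\frac12(I+J)+C_kJ$. Thus $I\le CJ$, and (4) follows from (7).

**Step 4: local events.** Requiring $B(z,3k)$ to contain no node shows that $\mathbb P(U(z,k))\le C_k\mathbb P(H(z,4k))$. Hence $\int\mathbb P(U(z,k))\,dz\le C_kJ$. Since $F_z$ is independent of $U(z,k)$, (4) and (6) give (5). Finally, Mecke's formula and (5) with $\delta=1$ give $K\le\lambda\int\mathbb P(\Pi_z)\,dz\le CJ$. ∎

**Corollary 3.** *Let $0<\lambda<\lambda'$. The following hold in infinite volume, simultaneously for all unions of cells $S,T$.*

1. *For all large $M$, $\mathbb P_\lambda^\diamond(S\to T)\le\mathbb P_{\lambda'}^{\diamond,M}(S\to T)$.*
2. *Given $M$ and $\kappa\ge M$, there is $s>0$ such that the mixed model with $\psi_0=\psi^{{\rm out},M}$ and $\psi_1\equiv\kappa$ satisfies $\mathbb P_{\lambda,s}(S\to T)\le\mathbb P_{\lambda'}^{\rm out}(S\to T)$.*

*Proof.* Mix $\psi^{\diamond,M}$ and $\psi^{\diamond,M+1}$. On $\mathrm{Good}(z,M)$ the mark of a node at $z$ is irrelevant, by (3). So (4) gives $K\le\varepsilon_MJ$ with $\varepsilon_M=Ce^{-cM^d}$. Integrating along a line in the $(\lambda,s)$-plane gives
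$$\mathbb P_\lambda^{\diamond,M+1}(A)\le\mathbb P^{\diamond,M}_{\lambda+\varepsilon_M}(A).$$
The $\varepsilon_M$ are summable, and each finite path is present for all large truncation levels and all large $\Lambda$. This proves part 1. Part 2 follows in the same way from $K\le CJ$. ∎

## 4. Sharpness, and equality of the in- and out-thresholds

We use two known results.

**OSSS inequality [OSSS].** Suppose an algorithm determines an event $A$ on a product space, revealing coordinate $b$ with probability $\delta_b$. Then $\operatorname{Var}1_A\le\sum_b\delta_b\,\mathrm{Inf}_b$, where $\mathrm{Inf}_b$ is the probability that resampling $b$ changes $1_A$.

**[DRT, Lemma 3.1].** Let $\theta_n:[\alpha,\beta]\to[0,1]$ be increasing and differentiable, with pointwise limit $\theta$. Suppose that
$$\theta_n'\ge c\,\frac{n}{\Sigma_n}\,\theta_n\quad(n\ge1),\qquad\text{where }\Sigma_n=\sum_{i<n}\theta_i.\tag{8}$$
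Then there is $\tilde\lambda\in[\alpha,\beta]$ such that $\theta_n(\lambda)$ decays exponentially for $\lambda<\tilde\lambda$, and $\theta(\lambda)\ge c(\lambda-\tilde\lambda)$ for $\lambda>\tilde\lambda$.

Put $\Lambda_n=[-n,n)^d$, $\theta_0=1$ and $\theta_n=\mathbb P_\lambda^{\diamond,M}(Q\to\Lambda_n^c)$.

**Lemma 4.** *Inequality (8) holds on every compact interval in $(0,\infty)$, with $c$ independent of $M$.*

*Proof.* Take $\Lambda=\Lambda_{n+M}$, $S=Q$ and $T=\Lambda\setminus\Lambda_n$. The coordinates are the restrictions of $\omega$ to cells. By Poincaré and Proposition 1,
$$\sum_b\mathrm{Inf}_b\le2(\lambda J+\mu I)\le C\theta_n'.$$

For $1\le l\le n$, let $E_l(a)$ be the event that the cell $a$ meets $\partial\Lambda_l$, or contains the start of a path whose trace meets $\partial\Lambda_l$. If $a$ is at sup-distance at least $i+2$ from $\partial\Lambda_l$, then $\mathbb P(E_l(a))\le\theta_i$. Hence, for every $a$,
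$$\sum_{l=1}^n\mathbb P(E_l(a))\le C\Sigma_n.\tag{9}$$

To *inspect* a cell $a$ with centre $z$, reveal the cells meeting $\bar B(z,(L+1)k)$ for $k=k_0,Lk_0,\dots$, until $\mathrm{Good}(z,k)$ holds. Call the final scale $k(a)$. By (3), this determines all arcs meeting $a$.

Algorithm $l$ first inspects the cells meeting $\partial\Lambda_l$. It then repeatedly inspects any uninspected cell for which the arcs found so far show that $E_l(a)$ holds. It thereby finds every node that starts a path whose trace meets $\partial\Lambda_l$. If there is no such node in $Q$, then $A$ fails. Otherwise the algorithm reveals all cells on which $A$ depends.

Suppose that $E_l(a)$ holds and $k(a)=k>k_0$. Then $\mathrm{Sh}(z,k)$ holds. Also, after deleting the nodes in $B(z,3k)$, the event $E_l(a')$ holds for some cell $a'$ meeting $B(z,4k)$. This is trivial if $\partial\Lambda_l$ meets $B(z,4k)$. Otherwise, stop the path at its first arc meeting $\partial\Lambda_l$, and keep the part after its last node in $B(z,3k)$.

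These two properties are jointly independent of $\mathrm{Bad}(z,k/L)$, which also holds. Therefore
$$\mathbb P(E_l(a),\,k(a)=k)\le Ce^{-ck^d}\sum_{a'\cap B(z,4k)\ne\emptyset}\mathbb P(E_l(a')).$$
For $k=k_0$ this bound is trivial.

A given cell $b$ can be revealed by inspections with final scale $k$ of at most $Ck^d$ cells. So, by (9), the revealment probabilities satisfy
$$\sum_{l=1}^n\delta_b^{(l)}\le C\Sigma_n\Big(1+\sum_{k=k_0,Lk_0,\dots}k^{2d}e^{-ck^d}\Big)\le C\Sigma_n.$$
Sum the OSSS inequality over $l$, and use $1-\theta_n\ge e^{-\lambda}$. ∎

**Proof of (c).** Let $\Theta^\diamond$ be the probability that some node in $Q$ has an infinite cluster in $G^\diamond$. Requiring $Q$ to be open and using Harris gives $p_\infty^\diamond\ge c\,\Theta^\diamond$.

Let $\lambda<\lambda'<\lambda''<\lambda_c^\diamond$. No truncated model percolates at $\lambda''$. By Lemma 4 and [DRT], each has exponential decay at $\lambda'$. Corollary 3 then gives
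$$\mathbb P_\lambda^\diamond(Q\to\Lambda_n^c)\le Ce^{-cn}.\tag{10}$$
By Mecke's formula,
$$\lambda\,\mathbb P\big(\mathcal K^\diamond\not\subset B(0,(n+2)\sqrt d)\big)\le\mathbb E\big[|X\cap Q|\,1_{\{Q\to\Lambda_n^c\}}\big].$$
Cauchy–Schwarz and (10) prove the first claim.

Now let $\lambda_c^\diamond<\lambda'<\lambda\le\lambda_c^\diamond+1$. By Corollary 3, some truncated model percolates at $\lambda'$. Apply Lemma 4 and [DRT] to it on $[\lambda_c^\diamond,\lambda_c^\diamond+1]$. This gives $\Theta^\diamond(\lambda)\ge c(\lambda-\lambda')$, with $c$ independent of $M$ and hence of $\lambda'$. Let $\lambda'\downarrow\lambda_c^\diamond$. ∎

**Proof that $\lambda_c^{\rm in}=\lambda_c^{\rm out}$.** Put $\chi^\diamond(\lambda)=\sum_a\mathbb P_\lambda^\diamond(Q\to a)$, where the sum is over cells. By (10), it is finite for $\lambda<\lambda_c^\diamond$. It is infinite for $\lambda>\lambda_c^\diamond$, since then $\Theta^\diamond>0$ by Mecke's formula. Reversing paths and translating shows that $\chi^{\rm in}=\chi^{\rm out}$. ∎

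## 5. The strongly connected component

Clearly $\lambda_c^{\rm scc}\ge\lambda_c^{\rm out}$. To finish the proof of (a), fix $\lambda_c^{\rm out}<\lambda_0<\lambda_1<\lambda_2$. We show that $p_\infty^{\rm scc}(\lambda_2)>0$.

By Corollary 3, choose $M$ so that the rule $\psi^{{\rm out},M}$ percolates at $\lambda_0$. Put $\kappa=21M$. Take $s$ from part 2 of Corollary 3 for the pair $\lambda_1<\lambda_2$, and put $\eta=s/10$.

The *base model* is the mixed model with intensity $\lambda_1$, rules $\psi_0=\psi^{{\rm out},M}$ and $\psi_1\equiv M$, and mark probability $\eta$. It is invariant under isometries. Its arcs are shorter than $M$, and the arcs leaving $x$ are determined by $\omega\cap B(x,M)$.

An *$m$-seed at $u$* is a set of nodes in $B(u,m)$ that induces a strongly connected subgraph, and whose $M$-balls cover $B(u,m)$.

**Lemma 5.** *For every $\delta>0$ there is $m$ such that the following holds whenever $\ell=|u-w|$ is large. With probability at least $1-\delta$, the base model has a path inside $B(u,\ell+m)$ from $B(u,m)$ to an $m$-seed at a point of $B(w,\ell/200)$.*

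*Proof.* Take $u=0$. Split the nodes into original nodes, of intensity $\lambda_0$, and extra nodes. At first use only original nodes and the rule $\psi_0$. Let $\mathcal C$ be the set of nodes reachable from $B(0,m)$. By ergodicity, $\vartheta_m=\mathbb P(\mathcal C\text{ is unbounded})\to1$ as $m\to\infty$.

Let $Z_\ell$ be the set of nodes with $\ell-M\le|x|<\ell$ that are reachable from $B(0,m)$ inside $B(0,\ell)$. Fix $N$, and suppose that $Z_\ell$ is nonempty and can be covered by $N$ balls of radius $2m$. Condition on $Y$ and the nodes in $B(0,\ell)$. With probability at least $c(N,m)>0$, no node outside $B(0,\ell)$ is within distance $M$ of $Z_\ell$. In that case $\mathcal C$ is bounded but reaches distance $\ell-M$, an event whose probability tends to $0$ as $\ell\to\infty$.

Thus, with probability at least $\vartheta_m-o(1)$, the set $Z_\ell$ contains $N$ points at mutual distances at least $2m$.

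Now reveal the marks and the extra nodes. For each of these $N$ points $x$, independently and with probability at least $c(m)>0$, the node $x$ has mark $1$ and forms an $m$-seed at $x$ together with extra nodes of mark $1$. Since $N$ is arbitrary, a seed at a point of the annulus is reached with probability at least $\vartheta_m-o(1)$.

Cover the annulus by $N_0=N_0(d)$ balls of radius $\ell/200$ centred on $\partial B(0,\ell)$. The $N_0$ corresponding events in the statement are increasing and equally likely. By Harris, each fails with probability at most $(1-\vartheta_m+o(1))^{1/N_0}$. ∎

Choose $N$, and then $\delta$, so that
$$4\Big((1-\eta)^N+\delta\, e^{\lambda_1N|B(0,22M)|}\Big)\le10^{-4}.\tag{11}$$
Take $m$ from Lemma 5, and then take $n$ sufficiently large. For each site $v\in\mathbb Z^2\times\{0\}^{d-2}$, put $\mathcal D_v=B(nv,1.1n)$. Give each node in $B(nv,1.2n)$ an independent *$v$-coin*, which succeeds with probability $\eta$. A node has at most nine coins.

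### The exploration

We maintain a finite set of *found* nodes. Each has a radius $a(x)$, equal to $M$ when it is found. The configuration has been revealed exactly on
$$R=\bigcup_{x\text{ found}}B(x,a(x)).$$

At the start, the nodes in $B(0,m)$ are found. We condition on the positive-probability event that their $M$-balls cover $B(0,m)$. The site $0$ is declared tested and occupied. Occupied sites are processed once each, in order of discovery. To process $v$:

1. Reveal the $v$-coins of the nodes already found. For each success at a node $x$, increase $a(x)$ by $2M$ and declare all nodes in $B(x,a(x))\cap\mathcal D_v$ found.
2. Repeatedly declare found any node in $\mathcal D_v$ that receives an arc from a found node.
3. Test every untested lattice neighbour $v'$ of $v$. Declare it occupied if $R$ contains a ball of radius $m$ centred in $B(nv',n/100)$.

We always have $a(x)\le19M$. Each newly revealed ball is chosen using only earlier information. So, given the history, the configuration outside $R$ is still Poisson.

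**Claim.** *Given the history before $v$ is processed, all tests in step 3 succeed with probability at least $1-10^{-4}$.*

*Proof.* Fix the history, and hence $R$. Let $v'$ be an untested neighbour of $v$. Every previously processed site is at distance at least $\sqrt2$ from $v'$. Processing a site $v''$ only adds subsets of $B(nv'',1.2n)$ to $R$. So $R$ misses $B(nv',0.1n)$. Also, $R\supset B(u,m)$ for some $u\in B(nv,n/100)$.

Call an $m$-seed at a point of $B(nv',n/100)$ a *target*. Let $Z$ be the set of nodes $y$ with $M\le\operatorname{dist}(y,R)<2M$ from which a path leads to a target, using only nodes of $\mathcal D_v$ at distance at least $M$ from $R$. The set $Z$ is determined by $\omega$ outside $R$. We may therefore compute its law in the unconditioned base model, with $R$ deterministic.

In that model, by Lemma 5, a path in $\mathcal D_v$ leads from $R$ to a target with probability at least $1-\delta$. The last node of such a path at distance less than $M$ from $R$ is followed by a node of $Z$.

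The set $Z$ does not depend on the nodes at distance less than $M$ from $R$. Suppose $Z$ can be covered by $N$ balls of radius $21M$. Then, with conditional probability at least $e^{-\lambda_1N|B(0,22M)|}$, none of those nodes is within distance $M$ of $Z$, and no such path exists. Hence
$$\mathbb P(Z\text{ can be covered by }N\text{ balls of radius }21M)\le\delta\, e^{\lambda_1N|B(0,22M)|}.$$

Return to the exploration. Every $y\in Z$ lies in $B(x,a(x)+2M)$ for some found node $x$, and this node has an unused $v$-coin. If $Z$ cannot be covered as above, there are more than $N$ such nodes $x$. If any of their $v$-coins succeeds, steps 1 and 2 find a whole target, and $v'$ becomes occupied. The claim follows from (11). ∎

### Conclusion

A step tests at most four sites. We can therefore assign independent Bernoulli$(0.9)$ variables to the tested sites in such a way that, whenever a test fails, all the variables of that step are $0$. Give the origin and the untested sites independent variables too. Then every site joined to $0$ by a path of $1$s is occupied.

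Site percolation on $\mathbb Z^2$ with parameter $0.9$ has a unique infinite cluster. By Harris, it follows that $\inf_v\mathbb P(v\text{ is occupied})>0$.

Give range $\kappa$ to each node that has mark $1$ or a successful coin. Given the positions, these choices are independent and have probabilities at most $10\eta=s$. In the resulting graph, all found nodes are reachable from $B(0,m)$. Part 2 of Corollary 3 now gives
$$\inf_v\mathbb P^{\rm out}_{\lambda_2}\big(B(0,2n)\to B(nv,2n)\big)>0.$$

By reflection, the reverse connection has the same probability. Intersect both connections with the event that all cells meeting the two balls are open, and apply Harris; the analogous step appears in [LRS]. We find that $\mathcal K^{\rm scc}$ meets $B(nv,2n)$ with probability bounded below, uniformly in $v$. With positive probability this happens for infinitely many $v$. This proves (a). ∎

## 6. Strict inequalities

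Assume $t_0=0$, so that all thresholds lie in $(0,\infty)$ by (d). Let $(\flat,\sharp)$ be either (strong, out) or (out, weak). We prove that $\lambda_c^\flat>\lambda_c^\sharp$.

Use the mixed model with $\psi_0=\psi^{\flat,M}$ and $\psi_1=\psi^{\sharp,M}$. Let $S$ and $T$ be single cells. Constants may now also depend on $f$.

**Proposition 6.** *Let $\lambda$ lie in a compact interval in $(0,\infty)$, and let $s\in[\frac13,\frac23]$. There is $C$ such that, for all large $M$ and $\Lambda$ and all cells $S,T\subset\Lambda$,*
$$J\le C\,(K+\mathbb P(A)).$$

We must turn a pivotal node into a pivotal mark. To do this, we reroute a path past an eavesdropper, next to which a one-way link can be built.

Fix a scale $k\ge k_0$, and let $W=W_z=B(z,150dk)$. Assume that $M\ge k$ and that $\Lambda$ has side at least $100k$. Call a configuration *sensitive* if $A$ fails when all marks in $W$ are $0$, and holds when they are all $1$.

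### 6.1 The local construction

In this subsection, choose coordinates with $z=0$ and $k=1$, and assume $\mathrm{Good}(0,1)$. Then arcs meeting $W$ are shorter than $1$, and the truncation does not affect them.

For points $x,y\in\mathbb R^d$, write $x\sim y$ if

- $|x-y|<\min(r(x),r(y))$, in the case (strong, out);
- $|x-y|<\max(r(x),r(y))$, in the case (out, weak).

In both cases, every $\psi_0$-arc in $W$ joins related points, and related nodes in $W$ are joined by $\psi_1$-arcs in both directions.

The function $r$ is bounded away from zero on any compact curve avoiding $Y$. So sufficiently closely spaced nodes along such a curve are joined in both directions under either rule.

For a polygonal curve $\sigma:[0,1]\to\mathbb R^d$, parametrised at constant speed, put $\tau_\sigma(x)=\inf\{t:\sigma(t)\sim x\}$. Call a finite set $\Xi$ *generic* if:

- **(G1)** no segment with endpoints in $\Xi\cup\mathbb Q^d$ meets $Y$;
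- **(G2)** $|x-y|\ne r(x)$ for all distinct $x,y\in\Xi\cup\mathbb Q^d$;
- **(G3)** for each $\sigma$ with rational vertices, those values $\tau_\sigma(x)$, $x\in\Xi$, that lie in $(0,1]$ are distinct.

The set $\{0\}$ is almost surely generic, because $r(x)$ has an atomless law for each fixed $x$.

If $\Xi$ is generic, then so is $\Xi\cup\{x\}$ for almost every $x$. For (G1), $x$ need only avoid countably many lines. Next, for $y\notin Y$, the set
$$\mathcal N_y=\{x:|x-y|\in\{r(x),r(y)\}\}$$
is null. Indeed, for each $y'\in Y$, the map $x\mapsto(|x-y'|,|x-y|)$ is a submersion off a line, and the graph of $f$ is null. This gives (G2). It also gives (G3), because $\tau_\sigma(x)=t\in(0,1]$ implies $x\in\mathcal N_{\sigma(t)}$ by continuity.

In particular, $\Xi=\{0\}\cup(X\cap W\cap\Lambda)$ is almost surely generic.

If $0\in\Lambda$, then one of the balls $B(20\epsilon,20)$, $\epsilon\in\{\pm1\}^d$, lies in $\Lambda$. Call it $B'$, and note that $B'\subset B(0,30d)$. Let $\Omega\subset\Lambda$ be the interior of $\operatorname{conv}(B'\cup\Xi)\cap B(0,150d-1)$. Nodes placed in $\Omega$ have no arcs to or from nodes outside $W$.

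**Lemma 7.** *Suppose that $\Xi$ is generic, $W\cap(S\cup T)=\emptyset$, $\omega\notin A$ and $\omega_0^+\in A$. Then there are $\Xi'\subset\Xi\setminus\{0\}$, an integer $l\ge0$ and a nonempty open set of tuples $E\in\Omega^l$, such that replacing the nodes in $W$ by $\Xi'\cup E$ gives a sensitive configuration.*

*Proof.* It suffices to build one sensitive configuration whose nodes in $W$ belong to $\Xi\cup\Omega$ and satisfy $|x-y|\ne r(x)$ for all distinct $x,y$. The new nodes, including $0$ if it is used, can then be perturbed within $\Omega$ without changing any arc.

Add the node $0$ and set all marks in $W$ to $0$. If $A$ now fails, we are done. So assume it holds. All nodes added below have mark $0$.

**Step 1: clear a ball.** Take a self-avoiding path from $S$ to $T$. If it has nodes in $B'$, replace the part between the first and last such nodes by a closely spaced chain in $B'$, within distance $1$ of the segment joining them. Choose the chain so that its union with $\Xi$ is generic. Delete all nodes of $W$ that are not on the new path.

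Next pass to a minimal subset $\Gamma$ of the remaining nodes in $W$ for which $A$ still holds. Fix a self-avoiding path $\gamma$ from $S$ to $T$. By minimality, every path from $S$ to $T$ visits every node of $\Gamma$.

The nodes of $\Gamma\cap B'$ lie within distance $1$ of a line. The ball $B'$ contains a ball of radius $10$ disjoint from that line. There is an eavesdropper $y$ within distance $1$ of its centre. Thus
$$B(y,9)\subset B',\qquad B(y,8)\cap\Gamma=\emptyset .$$

Since $\omega\notin A$, the path $\gamma$ has a node $p\in B'\cup\{0\}$. We have $8\le|p-y|\le30d$. Since $\gamma$ later leaves $W$, it also has a node $q\in\Gamma$ with $90d\le|q-y|\le90d+1$.

**Step 2: draw a detour.** Let $\mathbf e=(p-y)/|p-y|$. Choose a unit vector $\mathbf e'\perp\mathbf e$ with $(q-y)\cdot\mathbf e'\ge0$. Consider the polygonal curve with vertices
$$p,\qquad y-4\mathbf e,\qquad y-4\mathbf e+8\mathbf e',\qquad q .$$
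Its first segment passes through $y$. The other two segments are at distance at least $4$ from $[y,p]$, because:

- on the second segment, the $\mathbf e$-coordinate relative to $y$ is $-4$;
- on the first half of the third, the $\mathbf e'$-coordinate is at least $4$;
- on the second half of the third, the distance from $y$ is at least $45d-5\ge30d+4$.

Move the four vertices slightly to rational points of $\Omega$, keeping the endpoints related to $p$ and $q$. By (G1), the new curve avoids $Y$. Its first segment passes at a distance $h>0$ from $y$, and we can make $h$ as small as we wish.

Parametrise the first segment by the signed distance $t$ from its point nearest to $y$. Call the part $|t|\le6h$ the *core*. For a small enough perturbation:

- points on opposite sides of any given core point are more than $3$ apart, unless both lie on the first segment and in $B(y,5)$;
- $r(t)=f(\sqrt{t^2+h^2})$ on the core;
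- $r(t)\le\sqrt{t^2+h^2}$ on the whole first segment;
- no point of the core is related to a node of $\Gamma$.

**Step 3: stop at first contact.** From a rational point of the core, follow the curve in each direction. In each direction, some node of $\Gamma$ is eventually related to the moving point. By (G3), a unique node has the smallest contact time. Stop at a nonzero rational point related to that node, before the contact time of any other node of $\Gamma$.

The two stopping points lie outside $B(y,7)$, so they are more than $3$ apart. Hence the two contacted nodes are more than $1$ apart. Name them $u$ and $v$, with $u$ before $v$ on $\gamma$. The successor $w$ of $u$ on $\gamma$ then belongs to $\Gamma$ and differs from $v$.

**Step 4: make a one-way gap.** With either orientation of $t$, choose a rational point of the core with parameter $a\in[h,2h]$. The function $r(t)$ is continuous and strictly increasing on $[0,6h]$, and $a+r(a)<5h$. So there is a rational point whose parameter $b<6h$ satisfies
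$$r(a)<b-a<r(b).$$
For $t\le0$ we have $t+r(t)\le h$. Hence $t+r(t)\le a+r(a)<b$ for all $t\le a$.

Remove the interval $(a,b)$ from the curve. In $G^{\rm out}$ there is an arc from $b$ to $a$. There is no arc from any point on the side of $a$ to any point on the side of $b$, by the last inequality and the separation in Step 2.

Choose the orientation so that $b$ is on the side of $u$ in the case (strong, out), and on the side of $v$ in the case (out, weak). In both cases, a $\psi_1$-arc crosses the gap from the side of $u$ to the side of $v$, and no $\psi_0$-arc does.

**Step 5: reroute.** Delete $w$. Put nodes at closely spaced nonzero rational points along the two remaining pieces of the curve, including their endpoints. Call the two sets $E_u$ and $E_v$.

If all marks in $W$ are $1$, there is a path $S\to u\to E_u\to E_v\to v\to T$.

Suppose all marks in $W$ are $0$, and consider a self-avoiding path from $S$ to $T$. Since $w$ has been deleted, the path must enter $E_u\cup E_v$. It can first do so only from $u$ or from $v$. It cannot do so from $v$, since continuing from $v$ along $\gamma$ would give a path in the old graph avoiding $w$. So it enters $E_u$ from $u$. But the only exit from $E_u$ leads back to $u$, a contradiction.

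The configuration is therefore sensitive. By (G2), it has the property required at the start of the proof. ∎

### 6.2 Proof of Proposition 6

Lemma 7 gives no uniform lower bound on the probability of the modification. We obtain one by discarding a rare local event, using (5).

Let $\Pi'_z=\{\omega\notin A,\ \omega_z^+\in A\}\subset\Pi_z$, so that $J\le\int\mathbb P(\Pi'_z)\,dz$. We split this integral into four parts.

**Bad balls.** By (4), we can fix $k$ so that $\mathrm{Bad}(z,k)$ contributes at most $J/4$.

**Points near $S\cup T$.** The points $z$ for which $W_z$ meets $S\cup T$ form a set of bounded volume. By (6), on $\Pi_z\cap\mathrm{Good}(z,k)$ the increasing event $\{S\leadsto B(z,4k),\ B(z,4k)\leadsto T\}$ holds. Opening a bounded number of cells then forces $A$. By Harris, these points contribute at most $C\,\mathbb P(A)$.

**Degenerate local configurations.** For the other points $z\in\Lambda$, let $\xi$ consist of the unmarked nodes in $W$ and the eavesdroppers in $\bar B(z,(L+1)k)$. Define the *boundary data* $\beta$ to consist of:

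- the choice of $B'$ and the subset $X\cap W\cap\Lambda$;
- for $i=0,1$, with all marks in $W$ equal to $i$, the list of ordered pairs, among these nodes and $S,T$, that are joined by a path with no intermediate node in $W$.

Given $\xi$, the data $\beta$ range over a finite set that does not depend on $M,\Lambda,S,T$.

Call a finite set $E$ *successful* if $E\subset\Omega$ and $\Xi'\cup E$ is sensitive for some $\Xi'\subset X\cap W\cap\Lambda$. On $\mathrm{Good}(z,k)$, this property depends only on $(E,\xi,\beta)$. For $N\le\infty$, let $\pi_N(\xi,\beta)$ be the probability that a unit-rate Poisson process on $W$ is successful and has at most $N$ points.

Let $F_z^N$ be the event that $\mathrm{Good}(z,k)$ holds and at least one of the following occurs:

- $|X\cap W|>N$;
- some $\beta$ has $\pi_\infty(\xi,\beta)>0$ but $\pi_N(\xi,\beta)<1/N$.

These events depend only on $\xi$, and they decrease to the empty set as $N\to\infty$. So their probabilities tend to $0$, uniformly in $z$ by translation invariance. The convergence is also uniform in $\lambda$, since the laws of $\xi$ have bounded densities with respect to the law at the largest $\lambda$.

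Apply (5) at a sufficiently large scale, and then choose $N$ large. The events $F_z^N$ then contribute at most $J/4$.

**The main part.** It remains to treat $\Pi''_z=\Pi'_z\cap\mathrm{Good}(z,k)\setminus F_z^N$, for $z$ with $W_z\cap(S\cup T)=\emptyset$. On this event, Lemma 7 gives $\pi_\infty>0$ almost surely for the actual boundary data. Hence $\pi_N\ge1/N$.

Delete each node in $W$ independently with probability $1/2$, and add an independent marked Poisson process of intensity $\lambda/2$ on $W$. This preserves the law of $\omega$. On $\Pi''_z$, with conditional probability at least $c>0$, the result is sensitive and has at most $2N$ nodes in $W$.

In a sensitive configuration, some assignment of the marks in $W$ makes one of those marks pivotal. Resampling the marks in $W$ produces that assignment with probability at least $3^{-2N}$. Therefore
$$\mathbb P(\Pi''_z)\le C\,\mathbb P(W_z\text{ contains a node whose mark is pivotal}).$$
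The integral of the right side over $z$ is at most $C|W|K$.

Adding the four parts gives $J\le J/2+C\,\mathbb P(A)+CK$. ∎

### 6.3 Proof of (b)

Apply Proposition 6 on $[\lambda_c^\sharp/2,2\lambda_c^\sharp]$. Enlarge $C$ so that $\varepsilon=1/(6C)<\lambda_c^\sharp/2$. Along the line
$$\lambda(s)=\lambda_c^\sharp+\frac{1/2-s}{C},\qquad s\in[\tfrac13,\tfrac23],$$
we have
$$\frac{d}{ds}\mathbb P(A)=K-\frac JC\ge-\mathbb P(A).$$
Integrating, and using monotonicity in $s$, gives
$$\mathbb P^{\flat,M}_{\lambda_c^\sharp+\varepsilon}(A)\le e^{1/3}\,\mathbb P^{\sharp,M}_{\lambda_c^\sharp-\varepsilon}(A).$$
Let $M\to\infty$ and $\Lambda\uparrow\mathbb R^d$. Take $S=Q$ and sum over all cells $T$. By (10),
$$\chi^\flat(\lambda_c^\sharp+\varepsilon)\le e^{1/3}\chi^\sharp(\lambda_c^\sharp-\varepsilon)<\infty .$$
Hence $\lambda_c^\flat\ge\lambda_c^\sharp+\varepsilon$. Together with (a) and (d), this proves (b). ∎
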